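\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{Two-sided bounds on commutators of functions of position and momentum, and application to Schatten norm inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to a factor depending only on the dimension, how large the commutator $[a(X),b(-i\nabla)]$ can be when $a$ and $b$ have prescribed moduli of continuity $\omega_1$ and $\omega_2$. The answer is $\int_0^\infty\omega_2(1/t)\,d\omega_1(t)$, and all such commutators are bounded if and only if this integral converges. When $b$ is Lipschitz, the corresponding necessary and sufficient condition on the modulus of continuity of $\nabla a$ is the Dini condition. The lower bounds come from a state carried by a Cantor set, whose momentum distribution is a Riesz product. As an application, we show that the best constants in Frank's commutator versions of the Kato--Seiler--Simon and Cwikel inequalities have exact order $p$ as $p\to\infty$.
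\end{abstract}

\section{Introduction}

Let $X$ and $P=-i\nabla$ be the position and momentum operators in $L^2(\R^d)$. The commutator $[a(X),b(P)]$ has principal symbol $i\nabla a(x)\cdot\nabla b(\xi)$, which suggests that it is bounded when $a$ and $b$ are Lipschitz. For $b(\xi)=|\xi|$ this is Calder\'on's theorem \cite{calderon}. Davies asked whether it holds in general (footnote 12 to Problem 5.7.2 in \cite{davies}, as cited in \cite{frank}). Frank \cite{frank} recently showed that it does not. He also proved that, for $\max\{1,2d/(d+2)\}<p<\infty$, the Schatten $p$-norm of the commutator is at most a constant times $\|\nabla a\|_p\|\nabla b\|_p$.

Two problems remain. The first is to find the continuity assumptions which do make the commutator bounded. The second is to find the size of the best constants in the Schatten bounds, which is left aside in \cite{frank}. We solve the first problem for arbitrary moduli of continuity, and we determine the exact order of the constants for large $p$.

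Our upper bounds refine known techniques. The main new ingredient is a matching lower bound. We test the commutator on a state spread evenly over a finite Cantor set, on which $a$ is a linear function of the digits. The expectation of the commutator is then the integral of $b$ against a sum of Riesz products, and we choose $b$ so that every scale contributes. The computations rest on the following standard fact (see, e.g., \cite{zygmund}, Chapter V), in which $\E f=\frac1{2\pi}\int_0^{2\pi}f(\xi)\,d\xi$.

\begin{lemma}\label{indep}
Let $m_0,\dots,m_{N-1}$ be positive integers with $m_{k+1}\ge4m_k$, and let $f_k$ be trigonometric polynomials of degree at most $2$. Then
\[
\E\prod_k f_k(m_k\xi)=\prod_k\E f_k .
\]
\end{lemma}

\noindent Indeed, if $\sum_k n_km_k=0$ with integers $|n_k|\le2$, then all $n_k$ vanish.

Section \ref{moduli} contains the two-sided bound in terms of the moduli of continuity of $a$ and $b$. Section \ref{gradient} treats Lipschitz $b$, for which an assumption on $\nabla a$ is needed. In Section \ref{schatten} we apply the lower bound, together with a new upper bound, to Frank's inequalities and to the distribution of the eigenvalues of the commutator.

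\section{Commutator bounds in terms of moduli of continuity}\label{moduli}

The functions $a,b$ are always real, continuous and of at most linear growth. We write $[a,b]$ for the form
\[
\langle\varphi,[a,b]\psi\rangle=\langle a(X)\varphi,b(P)\psi\rangle-\langle b(P)\varphi,a(X)\psi\rangle
\]
on Schwartz functions, and $\|[a,b]\|\in[0,\infty]$ for its norm. Inner products are linear in the second entry. If $a_n\to a$ and $b_n\to b$ pointwise, with a common linear bound, then the forms converge, so norm bounds pass to the limit. The letters $c,C$ denote positive constants depending only on $d$, whose values may change.

A \emph{modulus} is a continuous, nondecreasing, concave function $\omega\not\equiv0$ on $[0,\infty)$ with $\omega(0)=0$. Since $\omega(t)/t$ is nonincreasing,
\begin{equation}\label{conc}
\omega(r)\min(1,h/r)\le\omega(h)\qquad(r,h>0).
\end{equation}
Let $\Lambda_\omega$ be the set of functions with $|a(x)-a(y)|\le\omega(|x-y|)$ for all $x,y$. For two moduli we put
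\[
I(\omega_1,\omega_2)=\int_0^\infty\omega_2(1/t)\,d\omega_1(t).
\]
This is the $d\omega_1\otimes d\omega_2$ measure of the region $\{ts\le1\}$, so it is symmetric in $\omega_1,\omega_2$.

We start with the upper bound, which is obtained by decomposing $a$ into band-limited pieces, as in the work of Aleksandrov and Peller \cite{ap1}. Fix an even real Schwartz function $\phi$ with $\int\phi=1$ and $\supp\hat\phi\subset[-1,1]^d$, and let $S_t$ be convolution with $t^{-d}\phi(\cdot/t)$. By (\ref{conc}), $\|a-S_ta\|_\infty\le C\omega(t)$ for $a\in\Lambda_\omega$.

\begin{lemma}\label{band}
If $A$ is bounded, $\supp\hat A\subset[-R,R]^d$ and $b\in\Lambda_\omega$, then $\|[A,b]\|\le C\|A\|_\infty\,\omega(R)$.
\end{lemma}

\begin{proof}
By truncation we may assume that $b$ is bounded. For $n\in\mathbb Z^d$ let $\Pi_n$ be the spectral projection of $P$ for the cube $R(n+[0,1)^d)$. The block $\Pi_n[A,b]\Pi_{n'}$ vanishes unless $|n-n'|_\infty\le1$. In that case $|b-b(Rn)|\le C\omega(R)$ on both cubes, so the block has norm at most $C\|A\|_\infty\omega(R)$. The sum of the blocks with a fixed value of $n-n'$ obeys the same bound, and there are $3^d$ such values.
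\end{proof}

\begin{theorem}\label{upper}
If $a\in\Lambda_{\omega_1}$ and $b\in\Lambda_{\omega_2}$, then $\|[a,b]\|\le C\,I(\omega_1,\omega_2)$.
\end{theorem}

\begin{proof}
We may assume that $a$ and $b$ are bounded. For each integer $n$ with $2^n<\sup\omega_1$, define $t_n$ by $\omega_1(t_n)=2^n$, and put $A_n=S_{t_n}a-S_{t_{n+1}}a$. If there is a largest such $n$, put $A_n=S_{t_n}a-a(0)$ for that $n$. Then $\|A_n\|_\infty\le C2^n$, and $\hat A_n$ is supported in $[-1/t_n,1/t_n]^d$.

As $t\to0$ we have $S_ta\to a$. As $t\to\infty$, the functions $S_ta-S_ta(0)$ tend to zero pointwise and boundedly. Hence $[a,b]=\sum_n[A_n,b]$ as forms, and Lemma \ref{band} gives
\[
\|[a,b]\|\le C\sum_n2^n\omega_2(1/t_n)\le 2C\sum_n\int_{t_{n-1}}^{t_n}\omega_2(1/t)\,d\omega_1(t).\qedhere
\]
\end{proof}

For the lower bound we need to know that widely spaced Riesz products cannot cancel in $L^1$. With $m_k$ as in Lemma \ref{indep}, write
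\[
w_k(\xi)=1+\cos m_k\xi,\qquad R_k=\prod_{j<k}w_j,\qquad R_0=1.
\]
Any product of distinct factors $w_j$ is nonnegative and has mean $1$. Much more general estimates of the following kind are due to Lata{\l}a \cite{latala} and to Bonami, Lata{\l}a, Nayar and Tkocz \cite{blnt}. The case we need has a short proof, based on the square-root estimate familiar from Kakutani's theorem on product measures.

\begin{lemma}\label{riesz}
Let $S$ be a set of indices, any two of which differ by at least $60$, and let $p_k\ge0$. Then
\[
\E\Big|\sum_{k\in S}p_k\cos(m_k\xi)R_k\Big|\ge\frac14\sum_{k\in S}p_k .
\]
\end{lemma}

\begin{proof}
Let $u_k=p_k\cos(m_k\xi)R_k$. Singling out the term of largest modulus at each point, we get
\[
\Big|\sum_k u_k\Big|\ge\sum_k|u_k|-2\sum_{k<l}\sqrt{|u_k||u_l|}.
\]
By Lemma \ref{indep}, $\E|u_k|\ge p_k\E(\cos^2(m_k\xi)R_k)=p_k/2$. For $|s|\le1$,
\[
1+\frac s2-\sqrt{1+s}=\frac{s^2}{2(1+\sqrt{1+s})^2}\ge\frac{s^2}{12}.
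\]
Thus $\sqrt{w_j}$ is at most a polynomial of degree $2$ in $\cos m_j\xi$ with mean $23/24$. Lemma \ref{indep} now gives, for $k<l$,
\[
\E\sqrt{|u_k||u_l|}\le\sqrt{p_kp_l}\;\E\Big(R_k\prod_{k\le j<l}\sqrt{w_j}\Big)\le\sqrt{p_kp_l}\,\Big(\frac{23}{24}\Big)^{l-k}.
\]
Since $(23/24)^{60}<1/9$, the Cauchy--Schwarz inequality bounds the sum over the pairs $k<l$ in $S$ by $\sum_{r\ge1}9^{-r}\sum_kp_k=\frac18\sum_kp_k$. The claim follows.
\end{proof}

All our lower bounds are deduced from the next proposition. Let $\mathcal L$ be the space of real, compactly supported Lipschitz functions on $\R^d$.

\begin{proposition}\label{main}
There is an absolute constant $M\ge16$, a power of $2$, with the following property. Let $\omega$ be a modulus, and let $t_0<\dots<t_{N-1}$ be numbers of the form $2^n$, $n\in\mathbb Z$, such that
\begin{equation}\label{lac}
\omega(1/t_{k+1})\le\omega(1/t_k)/M .
\end{equation}
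Let $\alpha_0,\dots,\alpha_{N-1}\ge0$. Then there exist $a,b\in\mathcal L$ and a unit vector $\psi\in C_c^\infty(\R^d)$ such that:
\begin{enumerate}
\item[(i)] $a$ is smooth and supported in $[-2t_{N-1},2t_{N-1}]^d$, and for $|x-y|=h$,
\begin{align}
|a(x)-a(y)|&\le C\Big(\sum_{t_k\le h}\alpha_k+h\max_{t_k>h}\frac{\alpha_k}{t_k}\Big),\label{a0}\\
|\nabla a(x)-\nabla a(y)|&\le C\max_k\frac{\alpha_k}{t_k}\min(1,h/t_k);\label{a1}
\end{align}
\item[(ii)] $b\in C\Lambda_\omega$, and $b$ is supported in $[-2\pi/t_0,2\pi/t_0]^d$;
\item[(iii)] $|\langle\psi,[a,b]\psi\rangle|\ge c\sum_k\alpha_k\,\omega(1/t_k)$.
\end{enumerate}
\end{proposition}

\begin{proof}
A dilation reduces the statement to the case $t_0=1$, and we then write $m_k=t_k$. By (\ref{conc}) and (\ref{lac}), $m_{k+1}\ge Mm_k$. Put $\gamma_k=\omega(1/m_k)$. Some residue class $S$ modulo $60$ carries at least $1/60$ of the sum $\sum_k\alpha_k\gamma_k$, so we may assume that $\alpha_k=0$ for $k\notin S$. We work in dimension one until the last step. The constants in Steps 1--3 do not depend on $M\ge16$.

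\emph{Step 1: the function of position.} For $-1\le k\le N-1$ let
\[
Y_k=\Big\{\sum_{j>k}x_jm_j:\ x_j\in\{0,1\}\Big\},\qquad Y=Y_{-1}.
\]
Fix $\theta\in C_c^\infty((\frac14,\frac74))$ with $0\le\theta\le1$ and $\theta=1$ on $[\frac34,\frac54]$, and define
\[
a_*(x)=\sum_{k=0}^{N-1}\alpha_k\sum_{y\in Y_k}\theta\Big(\frac{x-y}{m_k}\Big).
\]
For fixed $k$, the intervals $y+m_k[-\frac14,\frac74]$ with $y\in Y_k$ are disjoint. Each contains the two subintervals $y+m_k(\epsilon+[-\frac14,\frac14])$, $\epsilon\in\{0,1\}$, on which the corresponding bump equals $\epsilon$. Since $m_k\ge16m_{k-1}$, these subintervals contain all the intervals of lower level. Consequently
\begin{equation}\label{digits}
a_*=\sum_k\alpha_kx_k\quad\text{on }y+[-\tfrac18,\tfrac18],\qquad\text{for }y=\sum_kx_km_k\in Y,
\end{equation}
and at any point at most one bump has a nonzero derivative. The latter fact gives (\ref{a1}) for $a_*$. It also gives (\ref{a0}), if we bound the levels with $m_k\le h$ by their size and the remaining sum by its derivative.

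\emph{Step 2: the function of momentum.} Fix a smooth even real function $v$, equal to $1$ on $[-\frac14,\frac14]$ and supported in $[-\frac12,\frac12]$. Let $V_k$ multiply the $n$th Fourier coefficient of a $2\pi$-periodic function by $v(n/m_k)$. This is convolution on $\R$ with a dilate of a fixed Schwartz function of integral $1$. Hence $\|f-V_kf\|_\infty\le C\tilde\omega(1/m_k)$ for periodic $f\in\Lambda_{\tilde\omega}$, where $\tilde\omega$ is any modulus. In particular, if all frequencies of a trigonometric polynomial $G$ satisfy $|n|\ge m_k/2$, then
\begin{equation}\label{high}
|\E(fG)|=|\E((f-V_kf)G)|\le C\tilde\omega(1/m_k)\,\E|G|.
\end{equation}

Let
\[
F=\sum_k\alpha_k\gamma_k\cos(m_k\xi)R_k,
\]
and let $\beta$ be a periodic Lipschitz function with $\beta'=\frac12(\sgn F-\E\sgn F)$. Then $|\beta'|\le1$. Since $\E F=0$, Lemma \ref{riesz} gives
\begin{equation}\label{gain}
\E(\beta'F)=\tfrac12\E|F|\ge\tfrac18\sum_k\alpha_k\gamma_k .
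\end{equation}
The numbers $\mu_k=m_k\gamma_k$ are nondecreasing by concavity. With $\mu_{-1}=0$, put
\[
b_0=\sum_{k=0}^{N-1}(\mu_k-\mu_{k-1})(\beta-V_k\beta).
\]
The function $\beta-V_k\beta$ is $C$-Lipschitz and bounded by $C/m_k$. By (\ref{lac}), $|b_0|\le C\sum_k\gamma_k\le C\omega(1)$. For $|\xi-\eta|=h$, (\ref{conc}) and (\ref{lac}) give
\[
|b_0(\xi)-b_0(\eta)|\le Ch\max_{m_k\le1/h}\mu_k+C\sum_{m_k>1/h}\gamma_k\le C\omega(h).
\]

Fix a smooth $\chi\ge0$ supported in $[-\frac18,\frac18]$ with $\|\chi\|_2=1$. Its unitary Fourier transform $\hat\chi$ has positive real part on $[-2\pi,2\pi]$. Fix also a smooth real $\kappa$ supported in $[-2\pi,2\pi]$ with $\sum_n\kappa(\xi+2\pi n)=1$, and define
\[
b_*=b_0\,\kappa/|\hat\chi|^2 .
\]
By the two bounds on $b_0$ and (\ref{conc}), $b_*$ satisfies (ii), and $|b_*|\le C\omega(1)$. It is Lipschitz, since $b_0$ is.

\emph{Step 3: the expectation of the commutator.} Let $\psi_*(x)=2^{-N/2}\sum_{y\in Y}\chi(x-y)$, a unit vector. By (\ref{digits}),
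\[
\langle\psi_*,[a_*,b_*]\psi_*\rangle=\int_\R b_*|\hat\chi|^2\,2^{-N}\sum_{y,z\in Y}\big(a_*(y)-a_*(z)\big)e^{i(y-z)\xi}\,d\xi .
\]
Summing over the digits of $y$ and $z$, we obtain
\begin{equation}\label{current}
\langle\psi_*,[a_*,b_*]\psi_*\rangle=2\pi i\,\E(b_0J),\qquad J=\sum_k\alpha_k\sin(m_k\xi)\prod_{j\ne k}w_j .
\end{equation}
Write $D_k=\sin(m_k\xi)R_k$ and $W_k=\prod_{j>k}w_j$, so that
\[
J=\sum_k\alpha_kD_k+\sum_k\alpha_kD_k(W_k-1).
\]

The degree of $R_k$ and the mean $\E|R_k'|$ are both at most $\sum_{j<k}m_j\le2m_k/M$. The frequencies of $D_k$ therefore satisfy $m_k/2\le|n|\le2m_k$. It follows that $V_jD_k=0$ for $j\le k$ and $V_jD_k=D_k$ for $j>k$, whence
\[
\E(b_0D_k)=\mu_k\E(\beta D_k)=\gamma_k\E(\beta\,m_kD_k).
\]
Now $m_kD_k=-(\cos(m_k\xi)R_k)'+\cos(m_k\xi)R_k'$. We integrate by parts in the first term, and apply (\ref{high}) with $\tilde\omega(t)=t$ to the second. This gives
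\begin{equation}\label{diag}
\big|\E(b_0D_k)-\gamma_k\E\big(\beta'\cos(m_k\xi)R_k\big)\big|\le C\gamma_k/M .
\end{equation}

We have $W_{N-1}=1$. For $k<N-1$, the frequencies of $W_k-1$ are nonzero multiples of $m_{k+1}$, so those of $D_k(W_k-1)$ satisfy $|n|\ge m_{k+1}/2$. Moreover $\E|D_k(W_k-1)|\le\E(R_k(W_k+1))=2$. By (\ref{high}) and (\ref{lac}),
\begin{equation}\label{offdiag}
|\E(b_0D_k(W_k-1))|\le C\gamma_{k+1}\le C\gamma_k/M .
\end{equation}
Combining (\ref{gain}), (\ref{diag}) and (\ref{offdiag}), we find
\[
\E(b_0J)\ge\Big(\frac18-\frac CM\Big)\sum_k\alpha_k\gamma_k .
\]
We fix $M$ so large that $C/M\le1/16$. Then (\ref{current}) proves (iii) for $d=1$.

\emph{Step 4: higher dimensions.} Write $x=(x_1,x')$. Fix $\zeta\in C_c^\infty((-2,2)^{d-1})$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-1,1]^{d-1}$, and a smooth unit vector $u$ supported in $[-1,1]^{d-1}$. Put
\[
a(x)=a_*(x_1)\zeta(x'/m_{N-1}),\qquad b(\xi)=b_*(\xi_1)\zeta(\xi'),\qquad\psi=\psi_*\otimes u .
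\]
The cutoffs preserve (i) and (ii), because
\[
|a_*|\le\sum_k\alpha_k\le2m_{N-1}\max_k\frac{\alpha_k}{m_k},\qquad|b_*|\le C\omega(1).
\]
Since $\zeta(\cdot/m_{N-1})u=u$,
\[
\langle\psi,[a,b]\psi\rangle=\langle\psi_*,[a_*,b_*]\psi_*\rangle\int\zeta|\hat u|^2\,d\xi' .
\]
The last integral is a positive constant, because $\hat u$ is analytic.
\end{proof}

Choosing the scales $t_k$ according to both moduli, we can now show that Theorem \ref{upper} is optimal.

\begin{theorem}\label{sharp}
For any moduli $\omega_1,\omega_2$,
\[
c\,I(\omega_1,\omega_2)\le\sup\big\{\|[a,b]\|:\ a\in\Lambda_{\omega_1},\ b\in\Lambda_{\omega_2}\big\}\le C\,I(\omega_1,\omega_2).
\]
The commutator is bounded for every such pair $a,b$ if and only if $I(\omega_1,\omega_2)<\infty$.
\end{theorem}

\begin{proof}
Start from any $t_0=2^n$. Given $t_k$, let $t_{k+1}$ be the smallest power of $2$ such that
\begin{equation}\label{stop}
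\omega_1(t_{k+1})\ge M\omega_1(t_k)\qquad\text{and}\qquad\omega_2(1/t_{k+1})\le\omega_2(1/t_k)/M ,
\end{equation}
stopping if there is none. Put $p_k=\omega_1(t_k)\omega_2(1/t_k)$. One of the conditions (\ref{stop}) fails at $t_{k+1}/2$. By (\ref{conc}), either $\omega_1(t_{k+1})\le2M\omega_1(t_k)$ or $\omega_2(1/t_k)\le2M\omega_2(1/t_{k+1})$. In both cases
\[
\int_{t_k}^{t_{k+1}}\omega_2(1/t)\,d\omega_1(t)\le\omega_2(1/t_k)\,\omega_1(t_{k+1})\le2M(p_k+p_{k+1}).
\]
If the process stops at $t_k$, then $\omega_1<M\omega_1(t_k)$ everywhere, since the second condition holds for all large arguments. The integral over $[t_k,\infty)$ is then at most $Mp_k$. Altogether,
\[
\int_{t_0}^\infty\omega_2(1/t)\,d\omega_1(t)\le C\sum_kp_k .
\]

Apply Proposition \ref{main} to any finite initial part of the sequence, with $\omega=\omega_2$ and $\alpha_k=\omega_1(t_k)$. By (\ref{a0}), (\ref{stop}) and (\ref{conc}), $a\in C\Lambda_{\omega_1}$. The supremum is therefore at least $c\sum_kp_k$, and we let $t_0\to0$.

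For the last assertion, consider the two Banach spaces of functions vanishing at $0$ whose unit balls are given by $\Lambda_{\omega_1}$ and $\Lambda_{\omega_2}$. For unit Schwartz functions $\varphi,\psi$, the map $(a,b)\mapsto\langle\varphi,[a,b]\psi\rangle$ is a bounded bilinear form on these spaces. If every commutator is bounded, this family of forms is pointwise bounded. Two applications of the uniform boundedness principle then show that the supremum is finite.
\end{proof}

As a first example, let $\omega_1(t)=\min(t^\sigma,1)$ and $\omega_2(t)=t^\tau$, with $0<\sigma,\tau\le1$. Then all the commutators are bounded exactly when $\sigma>\tau$.

Next let $\omega_1(t)=\min(t,r)$ and $\omega_2(t)=\min(t,s)$. Then $I=rs$ if $rs\le1$, and $I=1+\log(rs)$ otherwise. The Lipschitz estimate considered by Davies thus fails by exactly one logarithm. This is a sharp quantitative form of Frank's counterexample \cite[Theorem 3]{frank}. For $d=1$ the logarithmic upper bound is known even with a general operator in place of $b(P)$; see \cite{ap1,ap2}. Theorem \ref{sharp} shows that nothing is gained from $b(P)$ being a Fourier multiplier.

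\section{Commutator bounds in terms of the modulus of continuity of the gradient}\label{gradient}

If $\omega_2(t)=t$, then $I(\omega_1,\omega_2)=\infty$ for every $\omega_1$. To allow all Lipschitz functions $b$ we must therefore impose a condition on $\nabla a$. For a modulus $\omega$, let $\mathcal A_\omega$ be the set of $a\in C^1(\R^d)$ supported in $[-2,2]^d$ such that $|\nabla a(x)-\nabla a(y)|\le\omega(|x-y|)$. For $d=1$, the sufficiency of the Dini condition below is contained in Peller's theorem on operator Lipschitz functions \cite{peller}. The point of the theorem is its necessity.

\begin{theorem}\label{dini}
For every modulus $\omega$ and $0<\delta\le\frac12$,
\[
c\int_\delta^1\frac{\omega(t)}t\,dt\le\sup\big\{\|[a,b]\|:\ a\in\mathcal A_\omega,\ |\nabla b|\le1,\ |b|\le1/\delta\big\}\le C\int_\delta^1\frac{\omega(t)}t\,dt .
\]
The commutator is bounded for all $a\in\mathcal A_\omega$ and all Lipschitz $b$ if and only if $\int_0^1\omega(t)\,dt/t<\infty$.
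\end{theorem}

\begin{proof}
For $a\in\mathcal A_\omega$ we have $\|a\|_\infty\le C\omega(1)$. Since $\phi$ is even, we also have $\|a-S_ta\|_\infty\le Ct\omega(t)$. Choose $n$ with $2^{-n}\le\delta<2^{1-n}$, and write
\[
a=S_1a+\sum_{k=1}^n(S_{2^{-k}}a-S_{2^{1-k}}a)+(a-S_{2^{-n}}a).
\]
We use the bound $|b|\le1/\delta$ for the last term, and Lemma \ref{band} for the others. This gives
\[
\|[a,b]\|\le C\sum_{k=0}^n\omega(2^{-k})\le C\int_\delta^1\frac{\omega(t)}t\,dt .
\]

Conversely, let $N$ be the least integer with $M^{-N}\le\delta$. Apply Proposition \ref{main} with the modulus $t\mapsto t$, and with $t_k=M^{k+1-N}$ and $\alpha_k=t_k\omega(t_k)$. By (\ref{a1}) and (\ref{conc}), $a\in C\mathcal A_\omega$. By (ii), $|\nabla b|\le C$ and $|b|\le C/t_0\le C/\delta$. Finally, (iii) gives
\[
\|[a,b]\|\ge c\sum_k\omega(t_k)\ge\frac c{\log M}\int_\delta^1\frac{\omega(t)}t\,dt .
\]
The last assertion follows by truncating $b$ if the integral converges, and from the uniform boundedness principle, as before, if it diverges.
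\end{proof}

Local smoothness of $b$ does not improve this condition. If $b$ is Lipschitz, then $b-S_1b$ is bounded, so $[a,b]$ and $[a,S_1b]$ differ by a bounded operator. When the Dini condition fails, there is therefore a counterexample in which all derivatives of $b$ of positive order are bounded.

\section{Application to Schatten norm inequalities}\label{schatten}

For a compact operator $T$, let $n(\lambda;T)$ be the number of singular values greater than $\lambda$, and let $\|T\|_p$ be the Schatten norm. The weak norms of operators and functions are
\[
\|T\|_{p,w}=\sup_{\lambda>0}\lambda\,n(\lambda;T)^{1/p},\qquad\|f\|_{p,w}=\sup_{t>0}t\,|\{|f|>t\}|^{1/p}.
\]
We denote by $K_p$ and $K_p^w$ the best constants in Frank's inequalities
\begin{align}
\|[a,b]\|_p&\le K_p\|\nabla a\|_p\|\nabla b\|_p,\label{strong}\\
\|[a,b]\|_{p,w}&\le K_p^w\|\nabla a\|_p\|\nabla b\|_{p,w},\label{weak}
\end{align}
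for $a,b\in\mathcal L$.

A lower bound is immediate from Proposition \ref{main}. Take $\omega(t)=t$ and $t_k=\alpha_k=M^k$, and divide $a$ and $b$ by a constant. For every $N\ge1$ we obtain $a,b\in\mathcal L$ and a unit vector $\psi\in C_c^\infty$ with
\begin{equation}\label{example}
|\nabla a|,|\nabla b|\le1,\qquad|\supp a|\,|\supp b|\le e^{CN},\qquad|\langle\psi,[a,b]\psi\rangle|\ge cN .
\end{equation}

For the upper bound we quote two results. The first is due to Caspers, Montgomery-Smith, Potapov and Sukochev \cite{cmps}.

\begin{lemma}\label{cmps}
Let $A=(A_1,\dots,A_d)$ be commuting bounded self-adjoint operators, let $Z$ be a bounded operator, and let $f$ be Lipschitz on $\R^d$. For $1<r<\infty$,
\[
\|[f(A),Z]\|_r\le C\frac{r^2}{r-1}\,\|\nabla f\|_\infty\sum_{k=1}^d\|[A_k,Z]\|_r .
\]
\end{lemma}

\noindent The second is the Kato--Seiler--Simon inequality \cite[Theorem 4.1]{simon}.

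\begin{lemma}\label{kss}
For $2\le r<\infty$, $\ \|f(X)g(P)\|_r\le(2\pi)^{-d/r}\|f\|_r\|g\|_r$.
\end{lemma}

As in \cite{frank}, we control differences of $b$ by a maximal function of its gradient. In \cite{frank} this leads to a composition of several Schur multipliers. We instead cut the commutator into blocks, so that Lemma \ref{cmps} is never applied twice in succession.

For $f\in\mathcal L\setminus\{0\}$ put $f^\sharp=(\mathcal M|\nabla f|^{2d})^{1/(2d)}$, where $\mathcal M$ is the centred Hardy--Littlewood maximal operator. The function $f^\sharp$ is positive, bounded and lower semicontinuous. It tends to zero at infinity and dominates $|\nabla f|$ almost everywhere. Morrey's inequality on the ball with centre $y$ and radius $2|x-y|$ gives
\begin{equation}\label{morrey}
|f(x)-f(y)|\le C|x-y|f^\sharp(y)\qquad\text{for all }x,y .
\end{equation}
Since $\mathcal M$ is bounded on $L^s$ and on weak $L^s$ uniformly for $s\ge2$,
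\begin{equation}\label{max}
\|f^\sharp\|_p\le C\|\nabla f\|_p,\qquad\|f^\sharp\|_{p,w}\le C\|\nabla f\|_{p,w}\qquad(p\ge4d).
\end{equation}
Given $b\in\mathcal L\setminus\{0\}$, the bounded sets $E_j=\{2^j<b^\sharp\le2^{j+1}\}$, $j\in\mathbb Z$, partition $\R^d$. Let $Q_j=1_{E_j}(P)$.

\begin{lemma}\label{block}
For $a\in\mathcal L$, $2\le r<\infty$ and $j,l\in\mathbb Z$,
\[
\|Q_l[a,b]Q_j\|_r\le Cr\,2^{\min(j,l)}\big(|E_j||E_l|\big)^{1/(2r)}\|\nabla a\|_r .
\]
\end{lemma}

\begin{proof}
Taking adjoints if necessary, we may assume that $j\le l$. We may also assume that $E_j$ is not empty. By (\ref{morrey}), $|b(\xi)-b(\eta)|\le L|\xi-\eta|$ for all $\xi\in\R^d$ and $\eta\in E_j$, with $L=C2^j$.

Let $\tilde b$ be an $L$-Lipschitz extension of $b|_{E_j}$ to $\R^d$, and let $\rho$ be the distance to $E_j$. Then $|b-\tilde b|\le2L\rho$, so $b=\tilde b+e\rho$ with $|e|\le2L$. Put $Z=Q_la(X)Q_j$. Since $Z\rho(P)=0$,
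\[
-Q_l[a,b]Q_j=[b(P),Z]=[\tilde b(P),Z]+e(P)[\rho(P),Z].
\]
The operators $P_k$ are bounded on the range of $1_{E_j\cup E_l}(P)$. Applying Lemma \ref{cmps} on that space to $\tilde b$ and $\rho$, we get
\[
\|Q_l[a,b]Q_j\|_r\le CrL\sum_k\|Q_l(\partial_ka)(X)Q_j\|_r .
\]
Write $\partial_ka$ as a product of two functions of modulus $|\partial_ka|^{1/2}$. H\"older's inequality and Lemma \ref{kss}, with exponent $2r$, bound each term by $(|E_j||E_l|)^{1/(2r)}\|\nabla a\|_r$.
\end{proof}

Summing these blocks along diagonals gives the order of both constants. For (\ref{weak}) we also split the operator at a variable height, following the idea of Cwikel \cite{cwikel}.

\begin{theorem}\label{constants}
For every $d\ge1$ and $p\ge4d$,
\[
cp\le K_p\le Cp,\qquad cp\le K_p^w\le Cp .
\]
\end{theorem}

\begin{proof}
Take $N=\lceil p\rceil$ in (\ref{example}). Then $\|\nabla a\|_p\|\nabla b\|_p\le e^{CN/p}\le C$, while $\|[a,b]\|\ge cp$. Since $\|T\|\le\|T\|_{p,w}\le\|T\|_p$ and $\|\nabla b\|_{p,w}\le\|\nabla b\|_p$, both lower bounds follow.

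Now let $a,b\in\mathcal L\setminus\{0\}$. Put $T=[a,b]$ and $T_n=\sum_jQ_{j+n}TQ_j$ for $n\in\mathbb Z$. The blocks of $T_n$ have orthogonal initial spaces and orthogonal ranges. By Lemma \ref{block} and the Cauchy--Schwarz inequality,
\begin{align*}
\|T_n\|_p^p&\le(Cp)^p\|\nabla a\|_p^p\;2^{-|n|p/2}\sum_j\big(2^{jp}|E_j|\big)^{1/2}\big(2^{(j+n)p}|E_{j+n}|\big)^{1/2}\\
&\le(Cp)^p\|\nabla a\|_p^p\;2^{-|n|p/2}\,\|b^\sharp\|_p^p .
\end{align*}
Taking $p$th roots, summing over $n$ and using (\ref{max}), we obtain $K_p\le Cp$.

For the weak inequality, normalize $\|\nabla a\|_p=\|\nabla b\|_{p,w}=1$ and put $h=a^\sharp$. By (\ref{max}), $\|h\|_p\le C$ and $|E_j|\le(C2^{-j})^p$. For $\tau>0$, (\ref{morrey}) shows that $a$ is $C\tau$-Lipschitz on $\{h\le\tau\}$, a set with bounded complement. Let $a_\tau\in\mathcal L$ be a $C\tau$-Lipschitz extension from this set, and let $a^\tau=a-a_\tau$. Then, almost everywhere,
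\[
|\nabla a_\tau|\le C\min(h,\tau),\qquad|\nabla a^\tau|\le Ch\,1_{\{h>\tau\}} .
\]
Fix $\mu>0$. In the block $Q_l[a,b]Q_j$ we split $a=a_\tau+a^\tau$ with $\tau=\mu2^{-\min(j,l)}$. This defines a decomposition $T_n=T_n'+T_n''$. Lemma \ref{block}, with $r=2p$ and $r=p/2$ respectively, gives
\begin{align*}
\|T_n'\|_{2p}^{2p}&\le(Cp)^{2p}\,2^{-|n|p/2}\int\sum_j2^{jp}\min(h,\mu2^{-j})^{2p}\,dx,\\
\|T_n''\|_{p/2}^{p/2}&\le(Cp)^{p/2}\,2^{-|n|p/2}\int\sum_{j:\,2^j>\mu/h}2^{-jp/2}h^{p/2}\,dx .
\end{align*}
The geometric sums under the integrals are at most $4\mu^ph^p$ and $2\mu^{-p/2}h^p$. Taking roots and summing over $n$, we get $T=T'+T''$ with
\[
\|T'\|_{2p}\le C_0p\,\mu^{1/2},\qquad\|T''\|_{p/2}\le C_0p\,\mu^{-1},
\]
where $C_0$ depends only on $d$. Hence
\[
n(2C_0p\mu;T)\le n(C_0p\mu;T')+n(C_0p\mu;T'')\le2\mu^{-p}.
\]
Since $\mu>0$ was arbitrary, $\|T\|_{p,w}\le4C_0p$.
\end{proof}

The upper bounds extend to all functions for which the right-hand sides of (\ref{strong}) and (\ref{weak}) are finite, at the cost of a factor depending only on $d$. Indeed, for $p\ge4d$ Morrey's inequality gives $|f(x)-f(0)|\le C|x|^{1-d/p}\|\nabla f\|_{p,w}$. Cutting off $f-f(0)$ smoothly at radius $R$ and mollifying therefore increases the gradient norms by at most a factor $C$, and we can pass to the limit.

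The linear growth of $K_p$ also yields a substitute for the false estimate at $p=\infty$. Let $\mathcal N(\lambda,V)$ be the supremum of the number of eigenvalues of the self-adjoint operator $i[a,b]$ outside $[-\lambda,\lambda]$, taken over all $a,b\in\mathcal L$ with
\[
|\nabla a|,|\nabla b|\le1,\qquad\|\nabla a\|_2^2\|\nabla b\|_2^2\le V .
\]

\begin{theorem}\label{count}
There is $\lambda_0$, depending only on $d$, such that for all $\lambda\ge\lambda_0$ and $V>0$,
\[
\lfloor Ve^{-C\lambda}\rfloor\le\mathcal N(\lambda,V)\le Ve^{-c\lambda}.
\]
\end{theorem}

\begin{proof}
For admissible $a,b$ we have $\|\nabla a\|_p^p\|\nabla b\|_p^p\le V$. Theorem \ref{constants} gives $n(\lambda;[a,b])\le(Cp/\lambda)^pV$ for $p\ge4d$. The upper bound follows by taking $p=\lambda/(eC)$.

For the lower bound, let $\lambda\ge1$ and use (\ref{example}) with $N$ proportional to $\lambda$. We obtain $|\langle\psi,[a,b]\psi\rangle|\ge2\lambda$ and $\|\nabla a\|_2^2\|\nabla b\|_2^2\le e^{C\lambda}$. Let $m=\lfloor Ve^{-C\lambda}\rfloor$, which we may assume is positive. For $\nu=1,\dots,m$, let $a_\nu$ and $\psi_\nu$ be the translates of $a$ and $\psi$ by $(\nu R,0,\dots,0)$, and put $A=\sum_\nu a_\nu$.

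For large $R$, the pair $A,b$ is admissible, the $\psi_\nu$ are orthonormal, and $A\psi_\nu=a_\nu\psi_\nu$. The diagonal entries of the matrix $\langle\psi_\nu,[A,b]\psi_{\nu'}\rangle$ then all equal $\langle\psi,[a,b]\psi\rangle$. The other entries tend to zero as $R\to\infty$, by the Riemann--Lebesgue lemma. For large $R$ all $m$ singular values of this matrix exceed $\lambda$, so $n(\lambda;[A,b])\ge m$.
\end{proof}

We end by comparing these results with the semiclassical prediction and with the theory for general operators. Replacing the commutator by its principal symbol would give (\ref{strong}) with the constant $(2\pi)^{-d/p}$, and no eigenvalues outside $[-1,1]$ in Theorem \ref{count}. This constant is valid for products, by Lemma \ref{kss}. It is also valid for commutators when $p=2$, by a result of Simon (see \cite{frank}). Theorem \ref{constants} shows that for large $p$ it is too small by a factor of order $p$.

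For general operators, the order $p$ in Lemma \ref{cmps} is known to be optimal \cite{cmps}, and the classical counterexample to the operator norm estimate is the absolute value \cite{mcintosh}. That function gives no counterexample for the pair $X,P$, by Calder\'on's theorem. The Cantor construction of Proposition \ref{main} shows that the same order $p$ nevertheless occurs for this pair. We have not determined the exact values of $K_p$ and $K_p^w$, their dependence on $d$, or their behaviour at the lower end of the range of $p$.

\begin{thebibliography}{99}

\bibitem{ap1} A.B. Aleksandrov \& V.V. Peller, Operator H\"older--Zygmund functions, Adv. Math. {\bf 224} (2010), 910--966.

\bibitem{ap2} A.B. Aleksandrov \& V.V. Peller, Estimates of operator moduli of continuity, J. Funct. Anal. {\bf 261} (2011), 2741--2796.

\bibitem{blnt} A. Bonami, R. Lata{\l}a, P. Nayar \& T. Tkocz, Bounds on moments of weighted sums of finite Riesz products, J. Fourier Anal. Appl. {\bf 26} (2020).

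\bibitem{calderon} A.-P. Calder\'on, Commutators of singular integral operators, Proc. Nat. Acad. Sci. U.S.A. {\bf 53} (1965), 1092--1099.

\bibitem{cmps} M. Caspers, S. Montgomery-Smith, D. Potapov \& F. Sukochev, The best constants for operator Lipschitz functions on Schatten classes, J. Funct. Anal. {\bf 267} (2014), 3557--3579.

\bibitem{cwikel} M. Cwikel, Weak type estimates for singular values and the number of bound states of Schr\"odinger operators, Ann. of Math. {\bf 106} (1977), 93--100.

\bibitem{davies} E.B. Davies, Linear Operators and their Spectra, Cambridge University Press, 2007.

\bibitem{frank} R.L. Frank, Cwikel and Kato--Seiler--Simon estimates for commutators, arXiv:2611.24583 (2026).

\bibitem{latala} R. Lata{\l}a, $L_1$-norm of combinations of products of independent random variables, Israel J. Math. {\bf 203} (2014), 295--308.

\bibitem{mcintosh} A. McIntosh, Counterexample to a question on commutators, Proc. Amer. Math. Soc. {\bf 29} (1971), 337--340.

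\bibitem{peller} V.V. Peller, Hankel operators in the perturbation theory of unitary and self-adjoint operators, Funct. Anal. Appl. {\bf 19} (1985), 111--123.

\bibitem{simon} B. Simon, Trace Ideals and Their Applications, 2nd ed., American Mathematical Society, 2005.

\bibitem{zygmund} A. Zygmund, Trigonometric Series, Vol. I, 2nd ed., Cambridge University Press, 1959.

\end{thebibliography}
\end{document}
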